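# Viscosity solutions of the two-phase Stefan problem with a mushy region: classification and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Požár identified viscosity and weak solutions of the two-phase Stefan problem when the initial temperature vanishes only on a null set. We remove this hypothesis: the viscosity solutions are exactly the temperatures of weak solutions with compatible initial enthalpy. We determine which enthalpies give the same solution, find a necessary and sufficient condition for uniqueness, and prove an $L^1$ comparison principle without strict separation. We also introduce a viscosity formulation for the enthalpy, which selects a unique solution for every measurable initial enthalpy in the mushy region. This answers two questions left open by Kim and Požár.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded $C^2$ domain, and put
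$$Q=\Omega\times(0,T),\quad \widehat Q=\overline\Omega\times[0,T),\quad \Sigma=\partial\Omega\times[0,T),\quad \partial_pQ=\widehat Q\setminus Q .$$
We write $z^\pm=\max(\pm z,0)$ and $h(t)=h(\cdot,t)$. Upper and lower semicontinuous are abbreviated usc and lsc. The two-phase Stefan problem is
$$h_t=\Delta\chi(h)\ \text{ in }Q,\qquad h(0)=h_0,\qquad \chi(h)=\theta\ \text{ on }\Sigma,$$
where $\chi(h)=(h-1)^+-h^-$. Our enthalpy $h$ is that of [KP] plus one, so that $\chi(1-h)=-\chi(h)$. The temperature is $u=\chi(h)$, and
$$\chi^{-1}(u)=[\beta_-(u),\beta_+(u)],\qquad \beta_-(u)=u+\mathbf 1_{\{u>0\}},\quad \beta_+(u)=u+\mathbf 1_{\{u\ge0\}}.$$

A *weak solution* is a function $h\in L^\infty(Q)$ such that
$$\iint_Q\big(h\varphi_t+\chi(h)\Delta\varphi\big)+\int_\Omega h_0\,\varphi(0)=\iint_\Sigma\theta\,\partial_\nu\varphi \tag{1}$$
for all $\varphi\in W^{2,1}_2(Q)$ vanishing on $\Sigma$ and at $t=T$. For bounded measurable data there is exactly one, denoted $S(h_0,\theta)$.

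By *continuous data* we mean $u_0\in C(\overline\Omega)$ and $\theta\in C(\partial\Omega\times[0,T])$ with $\theta(0)=u_0$ on $\partial\Omega$. For such data, let
$$Z=\{x\in\Omega:u_0(x)=0\},\qquad \mathcal H=\{h_0\text{ measurable}:\chi(h_0)=u_0\},\qquad u[h_0]=\chi(S(h_0,\theta)).$$
An element of $\mathcal H$ is determined off $Z$ and takes arbitrary values in $[0,1]$ on $Z$.

**Definition 1** ([KP]). A *classical supersolution* is a continuous function $\phi$ with the following properties:

- It is $C^{2,1}$ in the closure of each phase $\{\pm\phi>0\}$, and $\phi_t\ge\Delta\phi$ in each phase.
- Its zero set is the common boundary of the phases, and both one-sided gradients are nonzero there.
- The outward normal velocity of $\{\phi>0\}$ is at least $|\nabla\phi^+|-|\nabla\phi^-|$.

A bounded usc function $u$ on $\widehat Q$ is a *viscosity subsolution* if, for every classical supersolution $\phi$ in a Lipschitz set $D=U\cap\{t\le t_0\}\subset Q$ with $U$ open, $u\le\phi$ on $\partial_pD$ implies $u\le\phi$ in $D$. A function $v$ is a *viscosity supersolution* if $-v$ is a subsolution. A *viscosity solution* is a continuous function that is both and takes the data $(u_0,\theta)$.

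### Previous results

Viscosity solutions of Stefan problems were studied in [ACS] and, for one phase, in [K]. The main theorem of Kim and Požár [KP, Theorem 1.1] gives the following.

1. A subsolution and a supersolution that are strictly ordered on $\partial_pQ$ stay ordered. The minimal and maximal viscosity solutions are $u[\beta_-(u_0)]$ and $u[\beta_+(u_0)]$.
2. Every $u[h_0]$ with $h_0\in\mathcal H$ is a viscosity solution.
3. If $|Z|=0$, the viscosity solution is unique. (The proof there is written for $\theta<0$.)

Two questions are left open in [KP] for $|Z|>0$. Does a given viscosity solution correspond to a weak solution (Section 4 there)? Is there a modified definition that incorporates the enthalpy and gives uniqueness (end of Section 2 there)?

To my knowledge, neither has been answered. The paper [KP3] treats a general initial density by viscosity methods, but for a one-phase Hele-Shaw flow. The monotonicity of mushy regions [RB, GZ] and the recent comparison and stability theorems of Paiano and Velichkov [PV1, PV2] concern weak solutions.

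### New results

For a continuous function $u$, let $A(u)=\{x\in\Omega: u(x,t)\ne0\text{ for some }t\in[0,T)\}$.

**Theorem A.** *Let $(u_0,\theta)$ be arbitrary continuous data.*

**(a)** *The viscosity solutions are exactly the functions $u[h_0]$ with $h_0\in\mathcal H$.*

**(b)** *Let $u=u[h_0]$ and $h_0'\in\mathcal H$. Then $u[h_0']=u$ if and only if $h_0'=h_0$ a.e. on $A(u)$.*

**(c)** *If $|Z\cap A(u)|=0$ for some viscosity solution $u$, then $u$ is the only one. Otherwise, the solutions obtained by setting $h_0=\lambda$ on $Z$, for $\lambda\in[0,1]$, are pairwise distinct. Uniqueness can hold with $|Z|>0$ and $u_0\not\equiv0$.*

**(d)** *Let $u$ be any viscosity subsolution and $v$ any viscosity supersolution, with $u\le v$ on $\Sigma$. Then*
$$\mathcal E(t)=\int_\Omega (u(t)-v(t))^+\,dx+\big|\{u(t)\ge0\ge v(t)\}\big|$$
*is nonincreasing on $[0,T)$. If $\mathcal E(0)=0$, then $u\le v$ everywhere in $Q$.*

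We deduce this from a viscosity theory for the enthalpy. A *profile* is a function
$$F(z)=\begin{cases}p+bz,&z\le0,\\ q+az,&z>0,\end{cases}\qquad 0\le p\le q\le1,\quad a,b\ge0,\quad a(1-q)=bp=0 .$$
Thus $\chi(F(z))=az^+-bz^-$. A *barrier* on a cylinder $C=\overline B\times[s,t]$, with $B$ a ball, is a function $k=F(\psi)$, where $F$ is a profile and $\psi$ is smooth near $C$ and satisfies there
$$\begin{gathered}(a+b)(\psi_t-\Delta\psi)\ge0,\\ \nabla\psi\ne0\ \text{ and }\ (q-p)\psi_t\ge(a-b)|\nabla\psi|^2\quad\text{on }\{\psi=0\}.\end{gathered} \tag{2}$$

**Definition 2.** A bounded usc function $h$ on $\widehat Q$ is an *enthalpy subsolution* if, for every barrier $k=F(\psi)$ on a cylinder $C\subset Q$,
$$h<k\ \text{ on }\partial_pC\quad\Longrightarrow\quad h\le k\ \text{ on }C\cap\{\psi\ne0\}.$$
A function $g$ is an *enthalpy supersolution* if $1-g$ is an enthalpy subsolution.

For $h\in L^\infty(Q)$, let $h^*(P)$ and $h_*(P)$ be its essential upper and lower limits at $P\in\widehat Q$.

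**Theorem B.**

**(a)** *Every enthalpy subsolution satisfies, for all $0\le s<t<T$,*
$$h(t)-h(s)\le\Delta\int_s^t\chi(h(\tau))\,d\tau\quad\text{in }\mathcal D'(\Omega). \tag{3}$$
*In particular, $h_t\le\Delta\chi(h)$ in $\mathcal D'(Q)$. Conversely, if $h\in L^\infty(Q)$ satisfies $h_t\le\Delta\chi(h)$, then $h^*$ is an enthalpy subsolution.*

**(b)** *Let $h$ and $g$ be an enthalpy subsolution and supersolution with $\chi(h)\le\chi(g)$ on $\Sigma$. Then $\int_\Omega(h(t)-g(t))^+$ is nonincreasing on $[0,T)$. If it vanishes at $t=0$, then $\chi(h)\le\chi(g)$ everywhere in $Q$.*

**(c)** *Let $(u_0,\theta)$ be continuous data, $h_0\in\mathcal H$, and $H=S(h_0,\theta)$. Let $\mathcal L$ be the class of enthalpy subsolutions with $h(0)\le h_0$ a.e. and $\chi(h)\le\theta$ on $\Sigma$. Let $\mathcal U$ be the corresponding class of supersolutions. For every $t\in[0,T)$,*
$$\sup_{h\in\mathcal L}h(t)=H(t)=\inf_{g\in\mathcal U}g(t)$$
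*in the lattice $L^\infty(\Omega)$. If $h_0$ is continuous at almost every point, then $H^*\in\mathcal L$, $H_*\in\mathcal U$, and $H^*(t)=H_*(t)=H(t)$ a.e.*

Theorem A(a) answers the first question. Theorem B(c) answers the second: Definition 2 determines a unique solution in the sense of Perron, and it is the weak solution. We do not treat the nonlinear velocity laws of [KP, Remark 1.2].

From [KP] we use only item 2 above. Our first-contact argument descends from the sup-convolution method of [ACS, K, KP]. Its quartic gauge is suggested by the penalization in [ES] and the flattened kernels in [KP2]. Integrating the temperature in time is Duvaut's transformation [Du].

## 2. Weak solutions

We use two classical facts.

**(W1)** ([LSU, Ch. V, §9], [M, Ch. I].) For bounded measurable data, the weak solution exists, is unique, and is bounded in terms of the data. If $\theta\le\theta'$, then
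$$\int_\Omega\big(S(h_0,\theta)(t)-S(h_0',\theta')(t)\big)^+\le\int_\Omega(h_0-h_0')^+ .$$

We always use the weak-$*$ continuous representative $H(t)=h_0+\Delta\int_0^t\chi(H)$, for which this holds at every $t$. By (1) and uniqueness, bounded monotone convergence of the data implies monotone a.e. convergence of the solutions at every time.

**(W2)** ([CE], [D]; see also [L, Theorem 1.1].) For continuous data and $h_0\in\mathcal H$, the function $u[h_0]$ is continuous on $\overline Q$ and takes the data. On each compact subset of $Q$, its modulus of continuity depends on the solution only through a bound on its sup norm.

These continuity estimates are usually stated for $H^1$ temperatures, which covers smooth data. For continuous data, approximate uniformly by smooth data with $\{\pm u_0^j>0\}\subset\{\pm u_0>0\}$, and use the initial enthalpies $h_0-u_0+u_0^j$.

We also need a local form of the classical duality argument.

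**Lemma 1.** *Let $h,k\in L^\infty(B\times(s,t))$, $z=h-k$, and $y=\chi(h)-\chi(k)$. Suppose that $y\le0$ near $\partial B\times[s,t]$ and that*
$$\iint(z\varphi_t+y\Delta\varphi)\ge0\quad\text{for all }0\le\varphi\in C_c^\infty(B\times[s,t)). \tag{4}$$
*Then $z\le0$ a.e.*

*Proof.* First, (4) extends to $\varphi\ge0$ that are smooth on the closed cylinder and vanish on its side and top. Take a smooth convex $\gamma$ with $\gamma=0$ on $(-\infty,1]$ and $\gamma'=1$ on $[2,\infty)$, and test with $\varepsilon\gamma(\varphi/\varepsilon)$. The extra term $\varepsilon^{-1}y\gamma''(\varphi/\varepsilon)|\nabla\varphi|^2$ is nonpositive near the side. Away from the side it tends to zero boundedly, because $|\nabla\varphi|^2\le C\varphi$ there.

Write $y=cz$ with $0\le c\le1$. Choose smooth $c_j\ge1/j$ with $(c-c_j)/\sqrt{c_j}\to0$ in $L^2$. Given $0\le\zeta\in C_c^\infty(B\times(s,t))$, solve $\partial_t\varphi_j+c_j\Delta\varphi_j=-\zeta$ with zero data on the side and top. Then $\varphi_j\ge0$, and multiplying by $\Delta\varphi_j$ shows that $\sqrt{c_j}\Delta\varphi_j$ is bounded in $L^2$. By (4),
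$$\iint z\zeta\le\iint z(c-c_j)\Delta\varphi_j\longrightarrow0.\qquad\square$$

Barriers are lsc. They are also distributional supersolutions, since
$$k_t-\Delta\chi(k)=(a\mathbf 1_{\{\psi>0\}}+b\mathbf 1_{\{\psi<0\}})(\psi_t-\Delta\psi)+\big[(q-p)\psi_t-(a-b)|\nabla\psi|^2\big]\delta(\psi). \tag{5}$$

**The cap barrier.** Fix $p\in[0,1)$ and $M>0$. On $\{|x|\le\sigma^{1/3}\}\times[0,\sigma]$ take
$$\psi=\sigma^{-2/3}|x|^2+\frac{t}{4\sigma}-\frac12,\qquad q=1,\qquad a=2M,$$
and any $b\ge0$ with $bp=0$. We have $\psi_t=1/(4\sigma)$ and $\Delta\psi=2n\sigma^{-2/3}$. On $\{\psi=0\}$ we have $0<|\nabla\psi|^2\le4\sigma^{-2/3}$. Hence (2) holds once $\sigma$ is small in terms of $n,p,M$. The barrier satisfies
$$k\ge1+M\ \text{ on the side},\qquad k\ge p-b/2\ \text{ on the bottom},\qquad k(0,\sigma)=p-b/4 .$$

**Lemma 2.**

(i) *If $h\in L^\infty(Q)$ and $h_t\le\Delta\chi(h)$, then $h^*$ is an enthalpy subsolution.*

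(ii) *Let $H=S(h_0,\theta)$ with continuous data and $h_0\in\mathcal H$. Then $\chi(H^*)=\chi(H_*)=u[h_0]$, and $H_*(t)\le H(t)\le H^*(t)$ a.e. for every $t$. If $h_0$ is usc at $x\in\Omega$, then $H^*(x,0)\le h_0(x)$. If it is lsc at $x$, then $H_*(x,0)\ge h_0(x)$.*

*Proof.* (i) Suppose $h^*<k$ on $\partial_pC$, where $C=\overline B\times[s,t]$. Since $h^*-k$ is usc, $h<k$ a.e. near $\partial_pC$. By (5) and a cutoff at the bottom, Lemma 1 applies on $B\times(s,t+\varepsilon)$ for small $\varepsilon$. So $h\le k$ a.e. there. Since $k$ is continuous on $\{\psi\ne0\}$, the claim follows.

(ii) The first assertion follows from (W2), since $\chi$ is continuous and monotone. The second holds because an a.e. bound near $(x,t)$ passes to the time slice by weak-$*$ continuity.

Let $h_0$ be usc at $x$. If $h_0(x)\notin[0,1)$, then $H^*(x,0)\le\beta_+(u_0(x))=h_0(x)$. Otherwise take $p\in(h_0(x),1)$. Apply Lemma 1 to $H$ and a small cap barrier centred at $x$, with $b=0$ and $M>\|H\|_\infty$. This gives $H\le p$ near $(x,0)$, and we let $p\downarrow h_0(x)$. The lsc case follows by considering $1-H$. $\square$

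## 3. Local properties of enthalpy subsolutions

For $P=(x_0,t_0)$ put
$$C_r(P)=\overline B_r(x_0)\times[t_0-r,t_0],\qquad \kappa_r(P')=|P'-P|^2-r^2/2 .$$
Then $\kappa_r>0$ on $\partial_pC_r(P)$ and $\kappa_r(P)<0$.

Call a usc function $W$ *subcaloric* if $\phi_t\le\Delta\phi$ at $P$ whenever $\phi$ is smooth and $W-\phi$ attains its maximum over some $C_r(P)$ at $P$. Such functions obey comparison with caloric functions. They therefore satisfy the sub-mean-value inequality on heat balls [W].

**Lemma 3.** *Let $h$ be an enthalpy subsolution and $u=\chi(h)$.*

(i) *The function $u^+$ is subcaloric in $Q$, and $h$ is subcaloric in the open set $Q\cap\{h<0\}$.*

(ii) *If $h<1$ on $\{x\}\times[s,t]\subset Q$, then $h(x,t)\le h(x,s)^+$.*

(iii) *Let $\lambda\in[0,1]$ and $(x_0,t_0)\in Q$. Suppose that, for some $\sigma_0>0$, we have $h<\lambda$ on*
$$\Pi=\{(x,t_0-\sigma):0<\sigma\le\sigma_0,\ |x-x_0|\le\sigma^{1/3}\}\subset Q.$$
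*Then $h(x_0,t_0)<\lambda$.*

*Proof.* (i) Suppose $u^+\le\phi$ on $C_r(P)$, with equality at $P$ and $\phi_t>\Delta\phi$ at $P$. Then $\phi(P)>0$, since otherwise $\phi$ would have a minimum over $C_r(P)$ at $P$. For small $r$ and $\varepsilon$, the function $\psi=\phi+\varepsilon\kappa_r$ is positive and supercaloric near $C_r(P)$. So $1+\psi$ is a barrier. It exceeds $h$ on $\partial_pC_r(P)$ and is smaller than $h$ at $P$, a contradiction. In $\{h<0\}$, argue in the same way with the negative barrier $\psi$.

(ii) Take $h(x,s)^+<p<q<1$ with $h<q$ on the segment. On a thin cylinder $\overline B_r(x)\times[s,t]$ we have $h<q$, and $h<p$ on its bottom. The barrier with $a=b=0$ and $\psi(y,\tau)=|y-x|^2-r^2/2$ gives $h(x,t)\le p$. Let $p\downarrow h(x,s)^+$.

(iii) If $\lambda>0$, choose $p\in(0,\lambda)$ with $h<p$ on the compact bottom of $\Pi$. By (ii), $h<p$ throughout $\Pi$. A small cap barrier on the time interval $[t_0-\sigma,t_0]$, with $b=0$ and $M>\sup|h|$, gives $h(x_0,t_0)\le p$.

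If $\lambda=0$, use the cap barrier with $p=0$. First fix $\sigma$, and then choose $b>0$ with $h<-b$ on its bottom. This gives $h(x_0,t_0)\le-b/4$. $\square$

**Lemma 4.** *If $u$ is a viscosity subsolution, then $\beta_+(u)$ is an enthalpy subsolution. If $v$ is a viscosity supersolution, then $\beta_-(v)$ is an enthalpy supersolution.*

*Proof.* Since $1-\beta_-(v)=\beta_+(-v)$, it suffices to treat the usc function $h=\beta_+(u)$. Let $k=F(\psi)$ be a barrier with $h<k$ on $\partial_pC$.

*Case $a>0$.* Then $q=1$. Put $\phi=a\psi^+-b'\psi^-$, with $b'>0$ chosen as follows.

- If $b>0$, then $p=0$, and we take $b'=b$.
- If $b=0$, then $h<1$, and hence $u<0$, on the compact set $\partial_pC\cap\{\psi\le0\}$. Take $b'$ so small that $u\le\phi$ there. Note that (2) forces $\psi_t\ge a|\nabla\psi|^2$ on $\{\psi=0\}$.

In both cases $\phi$ is a classical supersolution with $u\le\phi$ on $\partial_pC$. Therefore $u\le\phi$ on $C$, and $h\le\beta_+(\phi)\le k$ on $C\cap\{\psi\ne0\}$.

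*Case $a=0$.* Then $k\le1$, so $u<0$ on $\partial_pC$. Comparison with a negative constant gives $h=u<0$ on $C$. This suffices if $b=0$. If $b>0$, note that $u$ is subcaloric in $\{u<0\}$ by the argument of Lemma 3(i). Since $u\le b\psi$ on $\partial_pC$, we get $h\le\min(b\psi,0)\le k$ on $C$. $\square$

The next lemma expresses the jump condition through difference quotients at a fixed scale. It requires no differentiability of the temperature.

**Lemma 5.** *Let $h$ be an enthalpy subsolution, $u=\chi(h)$, $P\in Q$, $q=h(P)\ge0$, and $p\le\min(q,1)$. Let $d$ be smooth, with $d(P)=0$ and $|\nabla d(P)|=1$. Suppose that $h<p$ on $C_{r_0}(P)\cap\{d<0\}$ for some $r_0>0$.*

(i) *Then $q\le1$.*

(ii) *Suppose also that $0\le p<q$ or $p=q=0$. For $K$ sufficiently large and $r$ sufficiently small, put $\ell=r^2/2$ and $\mu=K/(e^{K\ell}-1)$. Let $U_\pm\ge0$ be numbers such that $U_+>0$ exactly when $q=1$, $U_->0$ exactly when $p=0$, and*
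$$u\le U_+\ \text{ on }C_r(P)\cap\{d\le\ell\},\qquad u\le-U_-\ \text{ on }C_r(P)\cap\{d\le-\ell\}.$$
*Then*
$$(q-p)\,d_t(P)\le(\mu+K)U_+-\mu U_- . \tag{6}$$

*Proof.* Write $C_r=C_r(P)$, and set
$$\tilde d=d+|\cdot-P|^2,\qquad \omega(z)=\frac{1-e^{-Kz}}K,\qquad \psi=\omega(\tilde d).$$
Put $a=(\mu+K)U_+$ and $b=\mu U_-$, so that $a\,\omega(\ell)=U_+$ and $b\,\omega(-\ell)=-U_-$. For $r$ small, $K$ large, and every constant $\varepsilon$,
$$(\partial_t-\Delta)\,\omega(\tilde d+\varepsilon)=\omega'(\tilde d+\varepsilon)\big(\tilde d_t-\Delta\tilde d+K|\nabla\tilde d|^2\big)>0\quad\text{on }C_r .$$
Also, $\tilde d-d\ge2\ell$ on $\partial_pC_r$. Let $0<\varepsilon<\ell$.

*The positive side.* The compact set $C_r\cap\{d\ge-\varepsilon,\ \tilde d\le\ell\}$ does not meet $\partial_pC_r$. In this set, $u^+=0\le a\,\omega(\tilde d+\varepsilon)$ where $d=-\varepsilon$, and $u^+\le U_+\le a\,\omega(\tilde d+\varepsilon)$ where $\tilde d=\ell$. By Lemma 3(i), $u^+\le a\,\omega(\tilde d+\varepsilon)$ throughout the set. (If $a=0$, this is immediate from the hypothesis.) Let $\varepsilon\to0$, and recall that $u^+=0$ where $d<0$. We obtain
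$$u^+\le a\psi^+\quad\text{on }C_r\cap\{\tilde d\le\ell\}. \tag{7}$$
Of the hypotheses in (ii), this step used only the upper bound by $U_+\ge0$. Taking $U_+=\sup u^+$ gives $u^+(P)=0$, which proves (i).

*The negative side, when $p=0$.* The compact set $C_r\cap\{d\ge-\ell,\ \tilde d\le-\varepsilon\}$ lies in $\{h<0\}$ and does not meet $\partial_pC_r$. We have $h\le b\,\omega(\tilde d+\varepsilon)$ where $d=-\ell$ and where $\tilde d=-\varepsilon$. By Lemma 3(i), this holds throughout the set. Thus
$$h\le b\psi\quad\text{on }C_r\cap\{d\ge-\ell,\ \psi<0\}. \tag{8}$$

*Conclusion.* Suppose (6) fails. Put $q'=1$ if $q=1$. Otherwise choose $q'\in(q,1)$ close to $q$. In either case $(q'-p)d_t(P)>a-b$. Let $F$ be the profile with parameters $(p,q',a,b)$.

For small $\rho$ we have $h<F(\psi+\eta)$ on $C_\rho$ for every $\eta>0$:

- Where $\psi\ge0$, use (7) if $q=1$, and upper semicontinuity if $q<1$.
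- Where $\psi<0$, use (8) if $p=0$, and the hypothesis $h<p$ if $p>0$.

Since $\psi_t(P)=d_t(P)$ and $|\nabla\psi(P)|=1$, the function $k=F(\psi+\varepsilon\kappa_\rho)$ is a barrier on $C_\rho$ for small $\rho$ and $\varepsilon$. It exceeds $h$ on $\partial_pC_\rho$. Hence
$$q=h(P)\le k(P)=p-b\varepsilon\rho^2/2 .$$
This is impossible, because either $p<q$ or $b>0$. $\square$

## 4. Strict comparison for enthalpies

**Proposition 6.** *Let $h$ and $g$ be an enthalpy subsolution and supersolution with $h<g$ on $\partial_pQ$. Then $h<g$ in $Q$.*

*Proof.* Suppose $h\ge g$ at some point with time coordinate $T'<T$. For $P=(x,t)$ and $P'=(x',t')$, define
$$N(x,t)=(|x|^4+t^4)^{1/4},\qquad \Psi(P,P')=N(P-P')-\delta(2T-t-t').$$
The pairs in $(\overline\Omega\times[0,T'])^2$ with $h(P)\ge g(P')$ and $\Psi(P,P')\le0$ form a nonempty compact set. By semicontinuity and the boundary hypothesis, we can fix $\delta>0$ so small that this set lies in $Q\times Q$. Call an element minimizing $t+t'$ a *first pair*.

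Let $(P_1,P_2)$ be any first pair, with $P_i=(x_i,t_i)$, and put
$$q=h(P_1)\ge p=g(P_2).$$
We use the symmetry $(h,g,P_1,P_2)\mapsto(1-g,1-h,P_2,P_1)$. By minimality,
$$h(P_1+Y)<g(P_2+Y)\quad\text{for all small }Y=(y,\tau)\text{ with }\tau<0. \tag{9}$$

**Step 1: $p\le1$ and $q\ge0$.** Suppose $p>1$, and consider
$$\chi(h)^+(P_1+Y)+(1-g)(P_2+Y).$$
Both summands are subcaloric near $Y=0$, by Lemma 3(i). The sum is nonnegative at $0$ and, by (9), negative for $\tau<0$. This contradicts the sub-mean-value inequality. By symmetry, $q\ge0$.

**Step 2: $\Psi(P_1,P_2)=0$ and $x_1\ne x_2$.** By Step 1 there is $\lambda\in[p,q]\cap[0,1]$. Suppose that either $\Psi(P_1,P_2)<0$, or $x_1=x_2$ and $t_1>t_2$. Consider $P=(x,t_1-\sigma)$ with $|x-x_1|\le\sigma^{1/3}$ and $\sigma>0$ small. Then $\Psi(P,P_2)<0$. In the first case this follows from continuity, and in the second from
$$\Psi(P,P_2)=\Psi(P_1,P_2)-(1+\delta)\sigma+O(\sigma^{4/3}).$$
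Minimality gives $h(P)<p\le\lambda$. Lemma 3(iii) then gives $q<\lambda$, a contradiction. The case $x_1=x_2$, $t_1<t_2$ is symmetric. Finally, $P_1=P_2$ would imply $\Psi(P_1,P_2)<0$.

**Step 3: two fronts with different speeds.** Step 2 applies to every first pair. Consequently $h(P)<g(P')$ whenever $t\le t_1$, $t'\le t_2$ and $\Psi(P,P')<0$.

Evaluating derivatives of $N$ at $P_1-P_2$, put
$$c=|\nabla N|>0,\qquad e=\nabla N/c,\qquad V_1=\frac{N_t+\delta}c>V_2=\frac{N_t-\delta}c,$$
and define
$$\begin{aligned}d_1(P)&=e\cdot(x-x_1)+V_1(t-t_1)+L|P-P_1|^2,\\ d_2(P')&=e\cdot(x'-x_2)+V_2(t'-t_2)-L|P'-P_2|^2 .\end{aligned}$$
For $L$ large, Taylor's formula gives $\Psi(P,P')<c\,(d_1(P)-d_2(P'))$ for all nearby pairs other than $(P_1,P_2)$. Thus, for small $r$ and any $(P,P')\in C_r(P_1)\times C_r(P_2)$ other than $(P_1,P_2)$,
$$d_1(P)\le d_2(P')\quad\Longrightarrow\quad h(P)<g(P'). \tag{10}$$
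In particular, $h<p$ on $C_r(P_1)\cap\{d_1<0\}$, and $g>q$ on $C_r(P_2)\cap\{d_2>0\}$. Apply Lemma 5(i) to $(h,d_1,p,q)$ and to $(1-g,-d_2,1-q,1-p)$. It gives $0\le p\le q\le1$.

**Step 4: the contradiction.** If $0<p=q<1$, Lemma 3(ii), applied to $h$ and $1-g$, gives
$$h(x_1,t_1-\sigma)\ge q=p\ge g(x_2,t_2-\sigma)$$
for small $\sigma>0$. This contradicts (9).

In the remaining cases let $\ell=r^2/2$. Below, maxima of $h$ are taken within $C_r(P_1)$ and minima of $g$ within $C_r(P_2)$. By (10), compactness and semicontinuity, there are numbers $\Lambda_\pm$ with
$$q\le\max_{d_1\le\ell}h<\Lambda_+\le\min_{d_2\ge\ell}g,\qquad \max_{d_1\le-\ell}h\le\Lambda_-<\min_{d_2\ge-\ell}g\le p .$$
By semicontinuity, we can choose them so that $\Lambda_+\to q$ and $\Lambda_-\to p$ as $r\to0$.

Put $U_+=\chi(\Lambda_+)$ and $U_-=-\chi(\Lambda_-)$. These numbers are nonnegative and tend to zero. For small $r$, $U_+>0$ exactly when $q=1$, and $U_->0$ exactly when $p=0$.

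Apply Lemma 5(ii) to $h$ and to $1-g$, with the same fixed $K$. For $1-g$, the roles of $U_+$ and $U_-$ are exchanged. We obtain
$$(q-p)V_1\le(\mu+K)U_+-\mu U_-\qquad\text{if }p<q\text{ or }p=q=0, \tag{11}$$
$$-(q-p)V_2\le(\mu+K)U_--\mu U_+\qquad\text{if }p<q\text{ or }p=q=1. \tag{12}$$
If $p=q=0$, then (11) reads $0\le-\mu U_-<0$. If $p=q=1$, then (12) reads $0\le-\mu U_+<0$. If $p<q$, add the two inequalities. The terms containing $\mu$ cancel, leaving
$$0<(q-p)(V_1-V_2)\le K(U_++U_-).$$
The right side tends to zero as $r\to0$, a contradiction. $\square$

## 5. Proof of Theorem B

### Domination by weak solutions

Let $h$ be an enthalpy subsolution and $u=\chi(h)$. Let $D$ be $\Omega$ or a ball compactly contained in $\Omega$, and let $0\le s<T'<T$.

On $\overline D\times[s,T']$, consider the function equal to $h$ over $D$ and to $\beta_+(u)$ over $\partial D$. It is usc, so it is the limit of a strictly decreasing sequence of continuous functions $\Phi_j$. Over $\partial D$ we have $\Phi_j>\beta_+(u)$, and hence $\chi(\Phi_j)>u$.

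Let $G_j$ be the weak solution in $D\times(s,T')$ with initial enthalpy $\Phi_j(s)$ and lateral temperature $\chi(\Phi_j)$. Let $v_j$ be its continuous temperature. By Lemma 2, $(G_j)_*$ is an enthalpy supersolution that strictly exceeds $h$ on the parabolic boundary. Proposition 6 gives $h<(G_j)_*$. Hence, for every $t\in[s,T')$,
$$h(t)\le G_j(t)\ \text{ a.e. in }D,\qquad u(t)\le v_j(t)\ \text{ everywhere in }D. \tag{13}$$

### Part (a)

The converse is Lemma 2(i). To prove (3), fix $s<t<T'$ and put $w=\int_s^tu\,d\tau$. This function is bounded, and it is usc by Fatou's lemma. Let $\Gamma$ be a continuous Newtonian potential with $\Delta\Gamma=h(t)-h(s)$ in $\Omega$.

Take for $D$ a ball centred at $x$, and put $w_j=\int_s^tv_j\,d\tau$. Then $w\le w_j$ in $D$, and $w_j\downarrow w$ on $\partial D$. By (13),
$$\Delta(w_j-\Gamma)=G_j(t)-\Phi_j(s)-h(t)+h(s)\ge-(\Phi_j(s)-h(s)).$$
Let $\mathcal G\ge0$ be the Green function of $D$ with pole $x$. Then
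$$(w-\Gamma)(x)\le\frac1{|\partial D|}\int_{\partial D}(w_j-\Gamma)+\int_D\mathcal G\,\big(\Phi_j(s)-h(s)\big).$$
By dominated convergence, the right side tends to the mean of $w-\Gamma$ over $\partial D$. The ball was arbitrary, so $w-\Gamma$ is subharmonic. This is (3).

### Part (b)

Take $D=\Omega$ and $s=0$ in (13), and let $j\to\infty$. By (W1), $G_j$ decreases to $\overline H=S(h(0),\chi(h)|_\Sigma)$. By the interior estimate in (W2), $v_j$ converges locally uniformly to a continuous representative $\overline v$ of $\chi(\overline H)$. Since $T'$ is arbitrary,
$$h(t)\le\overline H(t)\ \text{ a.e. for every }t,\qquad \chi(h)\le\overline v\ \text{ everywhere in }Q. \tag{14}$$
The reverse inequalities hold for $g$, for $\underline H=S(g(0),\chi(g)|_\Sigma)$, and for its continuous temperature $\underline v$. By (W1),
$$\int_\Omega(h(t)-g(t))^+\le\int_\Omega(\overline H(t)-\underline H(t))^+\le\int_\Omega(h(0)-g(0))^+ .$$
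The argument can be started at any time, which gives monotonicity. If the right side vanishes, then $\overline v\le\underline v$ a.e., hence everywhere in $Q$. Therefore $\chi(h)\le\chi(g)$ in $Q$.

### Part (c)

By (14) and (W1), $h(t)\le H(t)$ a.e. for every $h\in\mathcal L$. We show that no smaller upper bound exists.

Put $m=h_0-u_0\in[0,1]$. By Lusin's theorem there are increasing compact sets $E_j\subset\Omega$, covering almost all of $\Omega$, such that each $m|_{E_j}$ is continuous. Define
$$\tau_j(z)=(z-1/j)^+-z^-,\qquad h_{0,j}=\tau_j(u_0)+\max\big(\mathbf 1_{\{u_0\ge1/j\}},\,m\mathbf 1_{E_j}\big).$$
Then $h_{0,j}$ is usc, $\chi(h_{0,j})=\tau_j(u_0)$, and $h_{0,j}\uparrow h_0$ a.e.

Let $H_j=S(h_{0,j},\tau_j(\theta))$. By Lemma 2, $H_j^*\in\mathcal L$ and $H_j^*(t)\ge H_j(t)$ a.e. By (W1), $H_j(t)\uparrow H(t)$ a.e. This proves the formula for the supremum. The formula for the infimum is symmetric.

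If $h_0$ is continuous at almost every point, Lemma 2 gives $H^*\in\mathcal L$ and $H_*\in\mathcal U$. Hence $H^*(t)\le H(t)\le H_*(t)\le H^*(t)$ a.e. $\square$

## 6. Proof of Theorem A

### Part (a)

Each $u[h_0]$ is a viscosity solution by [KP, Theorem 1.1(b)]. Conversely, let $u$ be a viscosity solution. Put $w(t)=\int_0^tu\,d\tau$ and $f(t)=\Delta w(t)$. Lemma 4 and Theorem B(a) give, for $0\le s<t<T$,
$$\beta_+(u(t))-\beta_+(u(s))\le f(t)-f(s)\le\beta_-(u(t))-\beta_-(u(s)). \tag{15}$$
Taking $s=0$ shows that the distributions $f(t)$ are uniformly bounded functions. Spatial mollification of $w$ provides a jointly measurable representative of $f$.

Put $I_\pm(t)=\beta_\pm(u(t))-f(t)$. By (15), the intervals $[I_-(t),I_+(t)]$ are nested:
$$I_-(s)\le I_-(t)\le I_+(t)\le I_+(s)\quad\text{a.e., for }s<t .$$
Choose $t_j\uparrow T$ and define $h_0=\lim_jI_+(t_j)$. Then $I_-(t)\le h_0\le I_+(t)$ a.e. for every $t$. Equivalently,
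$$h(t):=h_0+\Delta w(t)\quad\text{satisfies}\quad\chi(h(t))=u(t)\ \text{ a.e.}$$
The case $t=0$ shows that $h_0\in\mathcal H$, after a change on a null set.

It remains to check (1). The function $w(t)$ is continuous on $\overline\Omega$, has bounded Laplacian, and equals $\int_0^t\theta$ on $\partial\Omega$. It is therefore the sum of a function in $H^2\cap H_0^1$ and the harmonic extension of its boundary values. For $\xi\in H^2\cap H^1_0(\Omega)$, Green's formula gives
$$\int_\Omega(h(t)-h_0)\,\xi=\int_0^t\Big(\int_\Omega u\,\Delta\xi-\int_{\partial\Omega}\theta\,\partial_\nu\xi\Big)d\tau .$$
This yields (1) for $\varphi=\eta(t)\xi(x)$ with $\eta\in C_c^\infty([0,T))$, and for all test functions by density. Thus $u=u[h_0]$.

### Part (b)

Let $H=S(h_0,\theta)$ and $H'=S(h_0',\theta)$. If both have temperature $u$, then $H(t)-H'(t)=h_0-h_0'$ for every $t$. The left side vanishes a.e. on $\{u(t)\ne0\}$. As $t$ runs over the rationals, these sets cover $A(u)$. So $h_0=h_0'$ a.e. on $A(u)$.

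Conversely, suppose $h_0=h_0'$ a.e. on $A(u)$. The function $w(t)\in W^{2,2}_{\rm loc}$ vanishes on $\Omega\setminus A(u)$, so $\Delta w(t)=0$ a.e. there. Hence $H(t)=h_0$ a.e. on that set, which is contained in $Z$. It follows that $H+h_0'-h_0$ has temperature $u$ a.e. in $Q$. It therefore satisfies (1) with datum $h_0'$, and equals $H'$.

### Part (d)

Apply Theorem B(b) to $\beta_+(u)$ and $\beta_-(v)$, using Lemma 4 and the identity
$$(\beta_+(u)-\beta_-(v))^+=(u-v)^++\mathbf 1_{\{u\ge0\ge v\}} .$$

### Part (c)

Elements of $\mathcal H$ differ only on $Z$. If $|Z\cap A(u)|=0$, parts (a) and (b) show that every viscosity solution equals $u$. If two distinct constants $\lambda$ give the same solution $u$, part (b) forces $|Z\cap A(u)|=0$. This proves the dichotomy.

For the last assertion, take $\Omega=(-1,1/\pi)$, $\theta=0$, and
$$u_0(x)=\begin{cases}0,&x\le0,\\ \varepsilon e^{-1/x}\sin(1/x),&x>0.\end{cases}$$
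For $i\ge1$, the sign of $u_0$ on $J_i=\big(\frac1{(i+1)\pi},\frac1{i\pi}\big)$ is $(-1)^i$. Let $x_i$ be the midpoint of $J_i$, let $\rho_i$ be its half-length, and put $m_i=\varepsilon e^{-(i-2)\pi}$. Since $\rho_i$ decays polynomially, we can fix $\varepsilon>0$ so that $8Tm_i\le\rho_i^2$ for all $i$. Let $u=u[h_0]$ with any $h_0\in\mathcal H$.

*Claim: if $i$ is odd and $\sup_{J_i\times(0,T)}u<m_i$, then $u(x_i,\cdot)\le0$.*

Consider $k=F(\psi)$ with
$$(p,q,a,b)=(0,1,2m_i/\rho_i,0),\qquad \psi=|x-x_i|+\frac{\rho_it}{4T}-\frac{\rho_i}2 .$$
It vanishes near $x=x_i$. By (5) and the choice of $\varepsilon$, it is a distributional supersolution. Also $k(0)\ge0\ge h_0$ on $J_i$, and $\chi(k)\ge m_i$ at the endpoints of $J_i$. Lemma 1 proves the claim.

By Lemmas 2 and 3, both $u^+$ and $u^-$ are subcaloric. Hence $\sup|u|\le\varepsilon e^{-\pi}<m_2<m_1$, and the claim applies for $i=1$. If $u(x_i,\cdot)\le0$, the maximum principle on $(-1,x_i)$ gives
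$$\sup_{x\le x_i}u^+\le\varepsilon e^{-1/x_i}<m_{i+2},$$
so the claim applies for $i+2$. By induction, $u\le0$ for $x\le0$. The symmetric argument with even $i$ gives $u\ge0$ there.

Thus $Z\cap A(u)$ is countable. The viscosity solution is unique, although $|Z|=1$. $\square$

## References

[ACS] I. Athanasopoulos, L. Caffarelli, S. Salsa, *Regularity of the free boundary in parabolic phase-transition problems*, Acta Math. 176 (1996).

[CE] L. Caffarelli, L. C. Evans, *Continuity of the temperature in the two-phase Stefan problem*, Arch. Rational Mech. Anal. 81 (1983).

[D] E. DiBenedetto, *Continuity of weak solutions to certain singular parabolic equations*, Ann. Mat. Pura Appl. 130 (1982); *A boundary modulus of continuity for a class of singular parabolic equations*, J. Differential Equations 63 (1986).

[Du] G. Duvaut, *Résolution d'un problème de Stefan*, C. R. Acad. Sci. Paris 276 (1973).

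[ES] L. C. Evans, J. Spruck, *Motion of level sets by mean curvature I*, J. Differential Geom. 33 (1991).

[GZ] I. G. Götz, B. B. Zaltzman, *Nonincrease of mushy region in a nonhomogeneous Stefan problem*, Quart. Appl. Math. 49 (1991).

[K] I. C. Kim, *Uniqueness and existence results on the Hele-Shaw and the Stefan problems*, Arch. Rational Mech. Anal. 168 (2003).

[KP] I. C. Kim, N. Požár, *Viscosity solutions for the two-phase Stefan problem*, Comm. Partial Differential Equations 36 (2011); arXiv:1010.4285.

[KP2] I. C. Kim, N. Požár, *Nonlinear elliptic-parabolic problems*, Arch. Rational Mech. Anal. 210 (2013).

[KP3] I. C. Kim, N. Požár, *Porous medium equation to Hele-Shaw flow with general initial density*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1509.06287.

[L] N. Liao, *On the logarithmic type boundary modulus of continuity for the Stefan problem*, arXiv:2102.10278.

[LSU] O. Ladyženskaja, V. Solonnikov, N. Ural'ceva, *Linear and Quasilinear Equations of Parabolic Type*, AMS, 1968.

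[M] A. Meirmanov, *The Stefan Problem*, de Gruyter, 1992.

[PV1] F. Paiano, B. Velichkov, *An elliptic regularization approach to the Stefan problem*, arXiv:2606.00885.

[PV2] F. Paiano, B. Velichkov, *Energy dissipation and free boundary stability of the Stefan problem*, arXiv:2610.06267.

[RB] J. C. W. Rogers, A. E. Berger, *Some properties of the nonlinear semigroup for the problem $u_t-\Delta f(u)=0$*, Nonlinear Anal. 8 (1984).

[W] N. A. Watson, *Introduction to Heat Potential Theory*, AMS, 2012.
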